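\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}{\tilde n}
\newcommand{\xs}{x_{\mathrm s}}
\newcommand{\tob}{t_{\mathrm{obs}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[An elastic medium from a single point source]{Determination of a piecewise homogeneous elastic medium from a single point source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study an inverse problem for the elastic wave equation in an isotropic solid made of finitely many homogeneous pieces, separated by disjoint smooth interfaces. The data are the displacement generated by one point source, recorded on an arbitrarily small open set. Under explicit non-degeneracy conditions, we prove that these data determine all the interfaces, together with the density and both Lam\'e parameters of every piece. No convexity and no sign condition on the jumps is required, and the interfaces may lie in the shadow of the source. As a step in the proof, we establish Fermat's principle for the first arrival of an elastic wave in such a medium.

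\noindent AMS: 35R30, 35L51, 74J25
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a domain with smooth boundary. It may be bounded, a half-space or the whole space. By a \emph{material} we mean a triple of constants $(\rho,\lambda,\mu)$ with $\rho>0$, $\mu>0$ and $\lambda\ge0$. Its P slowness and S slowness are
\[
n=\sqrt{\rho/(\lambda+2\mu)},\qquad \tn=\sqrt{\rho/\mu}>n,
\]
and its \emph{impedance} is $\rho/n$. A \emph{medium} consists of finitely many \emph{interfaces}, with union $\Sigma$, and of one material in each component of $\Omega\setminus\Sigma$. We call these components the \emph{pieces}. The interfaces are pairwise disjoint connected $C^\infty$ surfaces without boundary, closed in $\R^3$ and contained in $\Omega$. They may be bounded or unbounded. We always assume the following jump condition.

\medskip
\noindent(A.I) Both $n$ and $\rho/n$ are discontinuous across every interface.
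\medskip

Fix $\xs\in\Omega\setminus\Sigma$, a vector $F\in\R^3$ and a real symmetric matrix $M$ with $(F,M)\ne0$, and a real function $g\in C_0^\infty(\R)$ with $\min\supp g=0$. Let $u$ be the solution of
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\rho\,\partial_t^2u-\dv\sigma(u)=g(t)\,(F\delta_{\xs}-M\nabla\delta_{\xs}), & (x,t)\in\Omega\times\R,\\[1mm]
\sigma(u)\nu=0, & (x,t)\in\partial\Omega\times\R,\\[1mm]
u=0, & t<0.
\end{array}\right.
\end{equation}
Here $\sigma(u)=\lambda(\dv u)I+\mu(\nabla u+\nabla u^{T})$ and $\nu$ is the unit normal. The equation holds in the weak sense, so displacement and traction are continuous across $\Sigma$. Point forces, explosions and seismic moment tensors are all sources of this form.

\medskip
\noindent{\bf Problem.} Suppose that the medium is homogeneous and known in a connected open set $\Omega_0\ni\xs$, and let $\omega\subset\Omega_0$ be open and nonempty. Does the restriction of the single wave $u$ to $\omega\times\,]0,\infty[$ determine the interfaces and the materials of all the pieces?
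\medskip

This is the uniqueness question for one shot in reflection seismology, or one pulse in ultrasonic testing. Most uniqueness theorems in elasticity use infinitely many sources. We mention \cite{OA,DDDZ} for recent global results from the Dirichlet-to-Neumann map, \cite{CNO,HNZ} for piecewise homogeneous and piecewise analytic media, and \cite{CHKU,SUV,BHKU2} for piecewise smooth media with a convex foliation. With one point source, uniqueness is known for flat parallel layers \cite{Ro,Ba}. With one time-harmonic wave there are results for polygonal structures, which rely on corners \cite{DTLT}.

The closest single measurement results for curved interfaces concern scalar waves. Rakesh \cite{Ra} determined a strictly convex inclusion having the same speed as the background. Isakov \cite{Is} determined one interface, given as a graph, when the lower material is the slower one. The opposite sign is recorded as open in \cite{Ik}. See also \cite{Ha} for layered acoustic media. The time domain enclosure method \cite{Ik,IK} reads the distance to an inclusion from the decay of the Laplace transform of one solution at a large real parameter, again under a sign condition on the jump. We use this transform in Section 4.

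Elastic waves present a difficulty which scalar waves do not. They propagate at the P speed, whereas unique continuation is in general available only at the S speed, and the two modes are coupled at each interface. Moreover, a large part of the medium may be reached by no transversal ray from $\xs$. The purpose of this article is to overcome these difficulties and to answer the Problem in the affirmative, under non-degeneracy conditions.

\subsection{Statement of the main result}

We begin with the forward problem. On an interface, define $n$ to be the smaller of its two values. The \emph{P travel time} is
\[
T(x)=\min\Big\{\int_\gamma n\,d\ell:\ \gamma\text{ is a rectifiable path in }\overline\Omega\text{ from }\xs\text{ to }x\Big\}.
\]
The minimum exists since $n$ is lower semicontinuous. The function $T$ is locally Lipschitz and has compact sublevel sets. If a distribution $q(x,t)$ vanishes for $t<0$, its \emph{arrival time} is the lower semicontinuous function
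\[
\theta_q(x)=\inf\{t:(x,t)\in\supp q\}\in[0,\infty].
\]

\begin{proposition}\label{fermat}
The solution of \eqref{eq} satisfies $\theta_u=T$ in $\Omega\setminus\{\xs\}$, and $\theta_{\dv u}=T$ in $\Omega\setminus(\Sigma\cup\{\xs\})$.
\end{proposition}

For scalar equations with smooth coefficients, the corresponding statement follows from propagation of singularities (see \cite{ISTU}). Proposition \ref{fermat} also covers the points whose fastest path creeps along interfaces.

\begin{definition}
For a material and $0\le p\le n$, put $\kappa=\sqrt{n^2-p^2}$ and $\eta=\sqrt{\tn^2-p^2}$. For two materials $A$, $B$ and $0\le p\le\min(n_A,n_B)$, put
\begin{gather*}
m=2(\mu_A-\mu_B),\quad R_A=\rho_A-mp^2,\quad R_B=\rho_B+mp^2,\quad D=\rho_A-\rho_B-mp^2,\\
E(p)=(D+m\kappa_B\eta_A)(DR_B+m\kappa_B\eta_BR_A),\qquad H(p)=\kappa_A(\kappa_AR_B-\kappa_BR_A).
\end{gather*}
\end{definition}

We use two further conditions on a medium.

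\medskip
\noindent(A.II) If $A$ and $B$ are the materials on the two sides of an interface, with $n_A<n_B$, then $E$ and $H$ have no common zero in $]0,n_A]$.

\smallskip
\noindent(A.III) There is no interface on the whole of which $T$ is constant.
\medskip

Condition (A.II) says that a plane P wave cannot cross from one material to the other without any reflection, and that conversion to S waves does not vanish at the critical angle. It holds for almost every pair of materials, as we check in Section 5. Condition (A.III) is automatic for unbounded interfaces, because the sublevel sets of $T$ are compact.

\begin{theorem}\label{main}
Consider two media satisfying {\rm(A.I)} which consist of one and the same material in $\Omega_0$. Assume that the first satisfies {\rm(A.III)}. Assume also that either the first satisfies {\rm(A.II)}, or the interfaces of both are real analytic. Let $u_1,u_2$ be the corresponding solutions of \eqref{eq}. If
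\[
u_1=u_2\quad\text{in }\omega\times\,]0,\infty[,
\]
then the two media have the same interfaces and the same $\rho$, $\lambda$, $\mu$.

More precisely, if $u_1=u_2$ in $\omega\times\,]0,\tob[$, then the media coincide in
\begin{equation}\label{region}
\{x\in\Omega:\ (1+c_*)\,T_1(x)+t_*<\tob\}.
\end{equation}
Here $T_1$ and $c_*=\max\tn/\min n$ refer to the first medium, and $t_*$ is the S travel time from $\omega$ to $\xs$ within $\Omega_0$.
\end{theorem}

In particular, one shot determines a stack of arbitrarily curved layers of generic materials, including the number of layers. It also determines the shape and the material of a generic inclusion with smooth connected boundary in $\Omega=\R^3$, for any position of the source outside the inclusion. Indeed, if $T$ is constant on the only interface, then the fastest paths to it are straight, so it is a sphere centered at $\xs$. We know of no earlier result in which one point source determines unknown smooth curved interfaces between elastic solids, even when the materials are given.

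The plan of the paper is the following. In Section 2 we prove Proposition \ref{fermat}, using a lemma which associates a nonzero plane wave with a first arrival on a surface (Lemma \ref{key}). Theorem \ref{main} is proved in Section 3, where mode conversion takes the place of a sign condition. Section 4 contains the proof of Lemma \ref{key}, and Section 5 some remarks on the hypotheses.

\section{Proof of Proposition 1.1}

\subsection{Arrival times and travel times}

We use two classical facts. The first is a case of the Holmgren--John theorem \cite[Theorem 8.6.8]{Ho}. The second follows from the Phragm\'en--Lindel\"of and Paley--Wiener theorems.

\medskip
\noindent(HJ) Let $q=0$ for $t<0$, and let $(n^2\partial_t^2-\Delta)q=0$ for $x$ in a ball and $t<t_1$, with $n$ constant. Then $\min(\theta_q,t_1)$ is $n$-Lipschitz in that ball.

\smallskip
\noindent(PW) Let $h(t)$ be continuous, of polynomial growth and zero for $t<0$. If $\int e^{-\tau t}h(t)\,dt=O(e^{-\tau t_1})$ as $\tau\to+\infty$, then $h=0$ for $t<t_1$.
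\medskip

In a homogeneous region without sources the equation reads
\begin{equation}\label{split}
\partial_t^2u=n^{-2}\nabla\dv u-\tn^{-2}\curl\curl u.
\end{equation}
There $\dv u$ and $\curl u$ solve wave equations with slownesses $n$ and $\tn$.

Let $u^0$ be the solution of \eqref{eq} in the whole space filled with the material at $\xs$. By Stokes' formula \cite{AR}, it is smooth for $x\ne\xs$, and it vanishes for $t<n|x-\xs|$ and, locally in $x$, for large $t$. The solution of \eqref{eq} is $u=\chi u^0+v$. Here $\chi$ is a cutoff equal to $1$ near $\xs$, and $v$ is the finite energy solution for a $C_0^\infty$ source supported in $\{t\ge T(x),\ \nabla\chi(x)\neq0\}$ or its closure. Thus, away from $\xs$, $u$ is smooth in $t$ with values in $H^1_{\rm loc}$ and grows at most polynomially.

The form $Q(X)=\lambda|\operatorname{tr}X|^2+\frac\mu2|X+X^T|^2$ satisfies
\begin{equation}\label{rank}
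Q(a\otimes\xi)\le(\lambda+2\mu)|a|^2|\xi|^2,\qquad a\in\mathbb C^3,\ \xi\in\R^3.
\end{equation}
Put $\mathcal E=\frac12(\rho|\partial_tv|^2+Q(\nabla v))$. Since $|\nabla T|\le n$, \eqref{rank} gives $|\sigma(v)\nabla T\cdot\partial_tv|\le\mathcal E$. Hence the time derivative of $\int e^{\tau(\min(T,t_1)-t)}\mathcal E\,dx$ is bounded above uniformly in $\tau>0$. Letting $\tau\to\infty$, for arbitrary $t_1$, we obtain
\begin{equation}\label{finite}
\theta_u\ge T.
\end{equation}

Now let $\Gamma$ be a smooth surface through $x_0\in\Omega\setminus\{\xs\}$. Suppose that near $x_0$ the medium is homogeneous on each of the two sides of $\Gamma$, which we label $\pm$. The two materials may be equal. Put $d(x)=\dist(x,\Gamma)$. Two points $a,b$ near $x_0$ in the same closed side are joined within it by a path of length at most $|a-b|(1+C|a-b|)$. Therefore
\begin{equation}\label{lip}
|T(a)-T(b)|\le n^\pm|a-b|(1+C|a-b|).
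\end{equation}
We call a tangent vector $\mathbf p$ at $x_0$ a \emph{slope} of $T$ if
\[
T(x)\ge T(x_0)+\mathbf p\cdot(x-x_0)-o(|x-x_0|),\qquad x\in\Gamma.
\]
We always write $p=|\mathbf p|$.

\begin{lemma}\label{geom}
{\rm(i)} If $\mathbf p$ is a slope, then $p\le\min n^\pm$, and on the side $\pm$ we have
\begin{equation}\label{barrier}
T(x)\ge T(x_0)+\mathbf p\cdot(x-x_0)-\kappa^\pm d(x)-o(|x-x_0|).
\end{equation}

{\rm(ii)} Let $\gamma$ be a path from $x_0$, parametrized by arc length, which stays in one closed side, of slowness $n$. Suppose that $T(\gamma(\ell))=T(x_0)+n\ell$ for small $\ell$. Then there is a slope for which \eqref{barrier} holds on that side with $0$ in place of $\kappa^\pm$.
\end{lemma}

\begin{proof}
(i) The bound on $p$ follows from \eqref{lip}. Fix $R\ge0$. Given $x$, start from its nearest point on $\Gamma$ and move along $\Gamma$ by the distance $Rd(x)$ in the direction of $\mathbf p$. Applying \eqref{lip} to $x$ and the point so obtained gives \eqref{barrier} with $n^\pm\sqrt{1+R^2}-Rp$ in place of $\kappa^\pm$. The infimum of this number over $R$ is $\kappa^\pm$.

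(ii) Take $x_0=0$. By \eqref{lip}, $|\gamma(\ell)|\ge\ell(1-C\ell)$. Since $\gamma$ is $1$-Lipschitz, it follows that $|\gamma(\ell')/\ell'-\gamma(\ell)/\ell|\le C\ell^{1/2}$ for $\ell/2\le\ell'\le\ell$. So $\gamma(\ell)/\ell$ tends to a unit vector $e$ as $\ell\to0$. For $x$ in the same side and fixed $R>0$, \eqref{lip} gives
\[
T(x)\ge T(\gamma(R|x|))-n\big|x-R|x|e\big|-o(|x|)\ge T(0)+ne\cdot x-\frac{n|x|}{2R}-o(|x|).
\]
Here $R$ is arbitrary, and the component of $e$ along the normal pointing into this side is nonnegative. The tangential part of $ne$ is the required slope.
\end{proof}

\subsection{Plane waves}

A \emph{plane wave with parameter $p$} in a material is a solution of $\dv\sigma(U)=\rho U$ of the form $U=e^{-py_1}V(y_3)$, with $0\le p\le n$. Define $\alpha(y_3)$ and $\beta(y_3)$ by
\[
\dv U=-n^2e^{-py_1}\alpha,\qquad(\curl U)_2=-\tn^2e^{-py_1}\beta.
\]
Then $\alpha''=\kappa^2\alpha$, $\beta''=\eta^2\beta$ and $V_2''=\eta^2V_2$. Omitting the factor $e^{-py_1}$, we have
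\[
V_1=p\alpha-\beta',\quad V_3=-\alpha'-p\beta,\quad
\sigma_{33}=-\rho\alpha+2\mu pV_1,\quad\sigma_{13}=-\rho\beta-2\mu pV_3.
\]
By the \emph{Cauchy data} of $U$ we mean its displacement and traction on $y_3=0$. If two plane waves in materials $A$ and $B$ have the same Cauchy data, these formulas give, at $y_3=0$,
\begin{equation}\label{transfer}
\begin{aligned}
\rho_A\alpha_A&=R_B\alpha_B-mp\,\beta_B',&\qquad \rho_A\alpha_A'&=R_A\alpha_B'+pD\,\beta_B,\\
\rho_A\beta_A&=R_B\beta_B+mp\,\alpha_B',& \rho_A\beta_A'&=R_A\beta_B'-pD\,\alpha_B.
\end{aligned}
\end{equation}
This is a form of the Knott--Zoeppritz equations \cite{AR}. Since $\lambda\ge0$, we have $2\mu p^2\le\rho$ in both materials. Hence
\begin{equation}\label{pos}
R_A>0,\qquad R_B>0,\qquad R_AR_B-mp^2D=\rho_A\rho_B.
\end{equation}

A \emph{two-sided plane wave} consists of a plane wave in each half-space $\pm y_3>0$, with common Cauchy data. On the side $\pm$, we call it \emph{P-outgoing} if $(\partial_3\pm\kappa)\dv U=0$, and \emph{S-outgoing} if $(\partial_3\pm\eta)\curl U=0$. If it is S-outgoing on both sides, then $V_2'=\mp\eta^\pm V_2$. The continuity of $V_2$ and $\mu V_2'$ then gives $V_2=0$.

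\begin{lemma}\label{transmit}
If a nonzero two-sided plane wave is S-outgoing on both sides, then its divergence does not vanish identically on either side.
\end{lemma}

\begin{proof}
By symmetry, suppose that $\alpha_B\equiv0$, where $B$ fills $y_3>0$ and $A$ fills $y_3<0$. We have $\beta_B'=-\eta_B\beta_B$ and $\beta_A'=\eta_A\beta_A$. The second line of \eqref{transfer} gives $(\eta_AR_B+\eta_BR_A)\beta_B=0$. By \eqref{pos}, $\beta_B=0$, so the wave is zero.
\end{proof}

In the next lemma, $u_j$ denotes one solution ($j=1$) or two solutions ($j=1,2$) of \eqref{eq}. The corresponding media are homogeneous on each side of $\Gamma$ near $x_0\neq\xs$.

\begin{lemma}\label{key}
Let $(x_0,t_0)\in\supp u_1$, and let $\mathbf p$ be tangent to $\Gamma$ at $x_0$. Suppose that, for each $j$, we have $p\le n_j^\pm$, $0\le k^\pm\le\kappa_j^\pm$, and
\begin{equation}\label{hyp}
\theta_{u_j}(x)\ge t_0+\mathbf p\cdot(x-x_0)-k^\pm d(x)-o(|x-x_0|)\quad\text{on the side }\pm.
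\end{equation}
Then there are two-sided plane waves $U_j$ with parameter $p$, in the same materials and not all zero, with the following properties.

{\rm(a)} Each $U_j$ is S-outgoing on both sides. It is P-outgoing on the side $\pm$ if $k^\pm<\kappa_j^\pm$.

{\rm(b)} Let $Lu$ be either $\dv u_1$ on one side, or $u_1-u_2$ on a side where the two materials agree. If $Lu=0$ for $x$ near $x_0$ and $t<t_0+\eps_0$, with some $\eps_0>0$, then the $U_j$ can be chosen so that $LU=0$ on that side.
\end{lemma}

The proof of Lemma \ref{key} is given in Section 4.

\subsection{Completion of the proof}

Let $\theta_P$ be the arrival time of $\dv u$ in $P\setminus\{\xs\}$, where $P$ is a piece of slowness $n$. By (HJ), it is either identically infinite or locally $n$-Lipschitz. So it extends continuously to $\overline P$ and, when finite, is $n$-Lipschitz along paths in $\overline P$. By \eqref{finite}, $\theta_P\ge T$.

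For $x$ near $\xs$ and small $t$,
\[
\dv u=\frac{1}{4\pi(\lambda+2\mu)}\,(F\cdot\nabla-M:\nabla^2)\frac{g(t-n|x-\xs|)}{|x-\xs|}.
\]
For a dense set of $x$ this is a nontrivial linear combination of $g$, $g'$ and $g''$, evaluated at $t-n|x-\xs|$. By uniqueness for ordinary differential equations, its support in $t$ starts at $n|x-\xs|$. Thus $\theta_P=T$ near $\xs$.

Let $z\in\Omega\setminus(\Sigma\cup\{\xs\})$. Let $\gamma$ be a fastest path to $z$, parametrized so that $T(\gamma(t))=t$. Let $t_0>0$ be the largest $t\le T(z)$ such that $\theta_P(\gamma(t))=t$ for some piece $P$ with $\gamma(t)\in\overline P$. Suppose that $t_0<T(z)$, and put $x_0=\gamma(t_0)$. If $x_0\notin\Sigma$, the Lipschitz property along $\gamma$ contradicts maximality. So $x_0$ lies on an interface $\Gamma$.

Since $n^+\ne n^-$, \eqref{lip} shows that $\gamma$ has no short excursion into the open slower side with both ends on $\Gamma$. Hence, just after $t_0$, it stays either in the open slower side or in the closed faster side. In both cases Lemma \ref{geom}(ii) provides a slope. By \eqref{finite} and Lemma \ref{geom}(i), Lemma \ref{key} applies with $k^\pm=\kappa^\pm$.

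If $\theta_P(x_0)>t_0$ for one of the two adjacent pieces, then Lemma \ref{key}(b) produces a wave which contradicts Lemma \ref{transmit}. So $\theta_P(x_0)=t_0$ for both pieces, and the Lipschitz property along $\gamma$ again contradicts maximality.

Thus $\theta_{\dv u}(z)=T(z)$. Since $\supp u$ is closed, this and \eqref{finite} give $\theta_u=T$ in $\Omega\setminus\{\xs\}$. \qed

\section{Proof of Theorem 1.1}

We first record when two different materials can carry the same Cauchy data.

\begin{lemma}\label{algebra}
Consider plane waves with parameter $p$ in materials $A\ne B$, both in $y_3>0$. Suppose that they have the same nonzero Cauchy data, with $V_2=0$. Suppose also that both are S-outgoing and that the wave in $B$ is P-outgoing.

{\rm(i)} If $\beta_A\equiv0$ or $\beta_B\equiv0$, then $pE(p)=0$. If in addition the wave in $A$ is P-outgoing, then $H(p)=0$.

{\rm(ii)} There is $p_0=p_0(A,B)>0$ with the following property. If $p<p_0$, $\alpha_B\not\equiv0$ and the wave in $A$ is P-outgoing, then $p=0$ and $\rho_A/n_A=\rho_B/n_B$.
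\end{lemma}

Part (ii) is related to the recovery of a material from the full reflection operator in \cite{BHKU1}. Here only one incident wave is available.

\begin{proof}
We use \eqref{transfer} with $\alpha_B'=-\kappa_B\alpha_B$, $\beta_B'=-\eta_B\beta_B$ and $\beta_A'=-\eta_A\beta_A$.

(i) Let $\beta_B\equiv0$. Then $\alpha_B\ne0$, and the second line of \eqref{transfer} gives $p(D+m\kappa_B\eta_A)=0$. The first line gives $\alpha_A'/\alpha_A=-\kappa_BR_A/R_B$.

Let $\beta_A\equiv0$. Then $R_B\beta_B=mp\kappa_B\alpha_B$ and $R_A\eta_B\beta_B=-pD\alpha_B$. Hence $\alpha_B\ne0$ and $p(DR_B+m\kappa_B\eta_BR_A)=0$. By \eqref{pos}, the first line of \eqref{transfer} becomes $\alpha_A=\rho_B\alpha_B/R_A$ and $\alpha_A'=-\kappa_B\rho_B\alpha_B/R_B$. So $\alpha_A'/\alpha_A$ has the same value as before.

In both cases, $\alpha_A'=-\kappa_A\alpha_A$ implies $\kappa_AR_B=\kappa_BR_A$.

(ii) The outgoing conditions in $A$ read
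\begin{equation}\label{system}
\begin{aligned}
(\kappa_AR_B-\kappa_BR_A)\,\alpha_B+p(D+m\kappa_A\eta_B)\,\beta_B&=0,\\
-p(D+m\kappa_B\eta_A)\,\alpha_B+(\eta_AR_B-\eta_BR_A)\,\beta_B&=0.
\end{aligned}
\end{equation}
For $p=0$ the first equation gives equality of the impedances. It remains to exclude small $p>0$. By \eqref{pos}, the determinant of \eqref{system} is
\[
p^2D^2+R_B^2\kappa_A\eta_A+R_A^2\kappa_B\eta_B-\rho_A\rho_B(\kappa_A\eta_B+\kappa_B\eta_A)+m^2p^2\kappa_A\eta_A\kappa_B\eta_B.
\]
It is analytic in $z=p^2$ near $0$, so we are done unless it vanishes identically.

Suppose that it does. Square roots of distinct monic squarefree polynomials in $z$ are linearly independent over the rational functions. Hence the terms which are rational multiples of $\kappa_A\eta_A$ must cancel each other. Since $n<\tn$ in each material, this requires $n_A=n_B$ or $\tn_A=\tn_B$. If exactly one of these equalities holds, we get $R_B^2\equiv\rho_A\rho_B$. If both hold, we get $R_A^2+R_B^2\equiv2\rho_A\rho_B$. In either case $m=0$ and $\rho_A=\rho_B$. The first equation of \eqref{system} then gives $\kappa_A=\kappa_B$, so $A=B$. This is a contradiction.
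\end{proof}

\subsection{The first points where the media differ}

It suffices to prove the second assertion of the theorem. Let $S\subset\overline\Omega$ be the closure of the set of points of $\Omega\setminus(\Sigma_1\cup\Sigma_2)$ at which the materials differ. Outside $S$ the interfaces of the two media coincide. Suppose that $S$ meets the set \eqref{region}, and put
\[
t_0=\min_ST_1>0,\qquad Z=\{x\in S:T_1(x)=t_0\},\qquad G=\{T_1<t_0\}.
\]
Until it meets $S$, a path takes the same time in both media. Hence $G=\{T_2<t_0\}$ and $T_1=T_2$ on $G\cup Z$. The set $G$ is open in $\overline\Omega$ and path connected, and $Z\subset\overline G$.

The difference $w=u_1-u_2$ solves the source-free equation in $\Omega\setminus S$. In a homogeneous region, \eqref{split} gives $\theta_w=\min(\theta_{\dv w},\theta_{\curl w})$. So (HJ) holds for $w$ there, with the constant $\tn$.

Moreover, $\theta_w$ is continuous across the interfaces in $\Omega\setminus S$. Indeed, suppose that its limit at $x$ from one side exceeds $t_1$. Then $w$ vanishes on that side near $x$ for $t<t_1$. For these times it therefore solves the equation of the other material in a full ball. So $\min(\theta_w,t_1)$ is continuous at $x$, with value $t_1$.

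We apply this along paths in $\Omega_0$ from $\omega$ to $\xs$, and then along fastest paths in $G$, pushed off $\partial\Omega$ if necessary. The latter have length at most $t_0/\min n$. We obtain
\begin{equation}\label{uc}
\theta_w\ge\tob-t_*-c_*t_0=:t_0+2\eps_0\quad\text{in }G\cap\Omega,\qquad\eps_0>0.
\end{equation}

We shall prove the following claim.

\medskip
\noindent(C) \emph{Every $x_0\in Z$ lies on an interface of the first medium, and a neighborhood of $x_0$ in this interface is contained in $Z$.}
\medskip

Since $Z$ is closed and nonempty, (C) implies that $Z$ contains a whole interface of the first medium. This contradicts (A.III) and proves the theorem.

Fix $x_0\in Z$. We have $x_0\in\Sigma_1\cup\Sigma_2$, for otherwise $S$ would contain a neighborhood of $x_0\in\overline G$. If both media have an interface through $x_0$, then these are tangent there. This is clear if $x_0$ is a limit of points of $G\cap(\Sigma_1\cup\Sigma_2)$, since $\Sigma_1=\Sigma_2$ near such points. Otherwise, a fastest path to $x_0$ ends with a short straight segment $[z,x_0]$. The open ball centered at $z$ with radius $|z-x_0|$ then misses $\Sigma_1\cup\Sigma_2$, or else the point of this set nearest to $z$ would belong to $G$. So the interfaces are tangent to this ball.

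Thus, in a small cylinder $N$ around $x_0=0$, the interfaces are graphs $x_3=f_j(x_1,x_2)$ with $f_j(0)=0$, $\nabla f_j(0)=0$ and $|\nabla f_j|\le1/2$. If only one medium has an interface through $x_0$, we put $f_1=f_2$. Both media are homogeneous in each of the sets
\[
N^+=N\cap\{x_3>\max(f_1,f_2)\},\qquad N^-=N\cap\{x_3<\min(f_1,f_2)\}.
\]
We say that $N^\pm$ is \emph{reached} if $x_0\in\overline{G\cap N^\pm}$. The preceding paragraph shows that at least one of the two sets is reached. In a reached set the two materials agree. By \eqref{uc} and the Lipschitz property of $\theta_w$, we also have there
\begin{equation}\label{agree}
u_1=u_2\quad\text{for $x$ near $x_0$ and }t<t_0+\eps_0.
\end{equation}
From now on all points are taken so close to $x_0$ that $T_j<t_0+\eps_0$.

\subsection{The case when only one side is reached}

Suppose that $N^+$ is reached and $N^-$ is not. Let $A$ be the material in $N^+$. Put $K=N\setminus N^+$, and let $\Gamma$ be the graph of $\max(f_1,f_2)$. The open region between the two graphs is contained in $S$. After shrinking $N$, we therefore have $G\cap K=\emptyset$, that is, $T_j\ge t_0$ on $K$.

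We first show that the waves meet $\Gamma$ almost normally. Fix $\ell>0$ such that $N$ contains the ball $|x|\le4\ell$. Let $x\in K$ with $|x|<r\ll\ell$, so that $T_j(x)\le t_0+Cr$. Take a fastest path to $x$ in medium $j$. Let $a$ be its first point in $K$ after it last enters the ball of radius $2\ell$. Since $T_j(a)\ge t_0$, we have $|a|\le Cr$, and $a\in\Gamma$. Moreover,
\begin{equation}\label{after}
T_j(x)\ge T_j(a)+n_0|x-a|,
\end{equation}
where $n_0$ is the least P slowness of the two media.

Just before $a$, the path runs along a straight segment $[z,a]$ of length $\ell$ in $N^+$. We have $T_j(z)\le t_0+Cr-n_A\ell$, so $z\in G$. Also $t_0\le T_j(z)+n_A\dist(z,K)$, so $\dist(z,K)\ge\ell-Cr$. As $|z|\le\ell+Cr$, it follows that $z\to(0,0,\ell)$ uniformly when $r\to0$.

Consequently, for $x'\in\Gamma$ with $|x'|\le2r$, the segment $[z,x'[$ lies in $N^+$. The chords of $\Gamma$ near $x_0$ are almost horizontal. For $i=1,2$ we thus get
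\begin{equation}\label{normal}
T_i(x')\le T_j(z)+n_A|x'-z|\le T_j(a)+\delta|x'-a|,
\end{equation}
where $\delta=\delta(r)\to0$ as $r\to0$. Choose $r$ so that $2\delta<n_0$, and so that $\delta<p_0$ for all pairs of distinct materials of the two media.

If $x\in\Gamma$, then \eqref{after} and \eqref{normal} with $x'=x$ give $a=x$. Then \eqref{normal} shows that $T_1=T_2$ on $\Gamma$ near $x_0$, and that their common value $T$ is $\delta$-Lipschitz there. For general $x\in K$, let $x'$ be a nearest point of $\Gamma$. Then $|x'-a|\le2|x-a|$, so \eqref{after} and \eqref{normal} give
\begin{equation}\label{inside}
T_j(x)\ge T(x').
\end{equation}

Let $b\in\Gamma$ be close to $x_0$. Suppose that $\Gamma$ is smooth near $b$, with a single material $B_j$ of medium $j$ just below it, and that $B_1\ne B_2$. Suppose also that $T|_\Gamma$ is differentiable at $b$. Its gradient $\mathbf p$ is a slope, and $p\le\delta$.

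By Proposition \ref{fermat}, Lemma \ref{geom}(i), \eqref{inside} and \eqref{agree}, we may apply Lemma \ref{key} at $(b,T(b))$, with $k=\kappa_A$ above $\Gamma$ and $k=0$ below. We obtain two waves with the same nonzero Cauchy data, both P-outgoing and S-outgoing on the lower side. Their divergences do not vanish there, by Lemma \ref{transmit}. Lemma \ref{algebra}(ii), with the $y_3$ axis pointing downward, yields
\begin{equation}\label{concl}
\mathbf p=0,\quad\text{and $B_1$ and $B_2$ have the same impedance.}
\end{equation}

Suppose that $f_1\ne f_2$ at points arbitrarily near $0$. By Rademacher's theorem we can choose $b$ over the open set $\{f_1\ne f_2\}$. Then $B_1$ and $B_2$ are the materials on the two sides of the higher interface, and \eqref{concl} contradicts (A.I).

Hence $f_1=f_2$ near $0$. The lower materials differ, because $x_0\in S$. So \eqref{concl} holds almost everywhere on $\Gamma$ near $x_0$, and $T=t_0$ there. Finally $B_1\ne A$, for otherwise the second medium would violate (A.I). Thus $\Gamma$ is part of an interface of the first medium, and (C) holds at $x_0$.

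\subsection{The case when both sides are reached}

We show that this case cannot occur. The media have the same material $A$ in $N^+$ and the same material $B$ in $N^-$. So both have an interface through $x_0$. Since $x_0\in S$, the set $\{f_1\ne f_2\}$ accumulates at $0$.

Suppose first that the interfaces are analytic. The interface of the first medium through $x_0$ separates $\R^3$, and the connected set $G$ meets both of its sides. So $G$ meets this interface, which therefore shares an open part with an interface of the second medium. By analyticity the two coincide. Hence $f_1=f_2$, a contradiction.

Now assume (A.II), which we use only for the common pair $A,B$. Reversing the $x_3$ axis and exchanging the media if necessary, we may assume that $n_A<n_B$, and that $x_0$ is in the closure of
\[
X=N\cap\{f_1<x_3<f_2\}.
\]
In $X$ the first medium consists of $A$ and the second of $B$. By \eqref{agree} and Proposition \ref{fermat}, $T_1=T_2$ in $\overline{N^+}\cup\overline{N^-}$ near $x_0$. In particular this holds on both graphs, where we write $T$ for the common value.

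Let $x\in X$ be close to $x_0$. Since $T_j\ge t_0$ on $\overline X$, a fastest path to $x$ in medium $j$ enters $X$ for the last time at a point $a_j(x)$ with $|a_j(x)|\le C|x|$. This point lies on one of the graphs, and the rest of the path is straight. With $a=a_2(x)$, we find
\begin{equation}\label{order}
T_2(x)=T(a)+n_B|x-a|\ge T(a)+n_A|x-a|\ge T_1(x).
\end{equation}

Call $b$ \emph{regular} if it lies on one of the two graphs, over the set $\{f_1<f_2\}$. Let $b$ be regular and close to $x_0$, let $\Gamma$ be its graph, and let $\mathbf p$ be a slope of $T$ at $b$. Lemma \ref{geom}(i) for the first medium gives $p\le n_A$. Together with \eqref{order} and Proposition \ref{fermat}, it allows us to apply Lemma \ref{key} at $(b,T(b))$. We take $k=\kappa_A$ on the side of $X$. On the other side we take for $k$ the value of $\kappa$ in the common material, and we use \eqref{agree}.

The two resulting waves have the same nonzero Cauchy data. On the side of $X$, the wave in $B$ is P-outgoing, since $\kappa_A<\kappa_B$. One of the two media has the same material on both sides of $\Gamma$. Its wave is S-outgoing on both sides, and so has $\beta\equiv0$. By Lemma \ref{algebra}(i), $pE(p)=0$. Since $H(n_A)=0$, condition (A.II) gives $E(n_A)\ne0$. Hence
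\begin{equation}\label{gap}
p\le p_*<n_A,
\end{equation}
where $p_*$ is the largest zero of $pE(p)$ in $[0,n_A]$.

Next, $a_1(x)$ is never regular. If it were, Lemma \ref{geom}(ii) for the segment $[a_1(x),x]$ and \eqref{order} would let us repeat the argument with $k=0$ on the side of $X$. Then either $\kappa_A=0$, or the wave in $A$ is P-outgoing. In both cases $pE(p)=H(p)=0$. For $p>0$ this contradicts (A.II). For $p=0$ it contradicts (A.I), because $H(0)=n_A(n_A\rho_B-n_B\rho_A)$.

Finally, choose a regular point $b$ at which $T|_\Gamma$ is differentiable, and let $x\to b$ within $X$. Along a subsequence, $a_1(x)$ tends to a point $a$ which lies on both graphs. Thus $a\ne b$, and $|a|\le C|b|$. The segment $[a,b]$ lies in $\overline X$, and $T_1$ increases along it at the rate $n_A$. Let $e$ be its direction. Evaluating \eqref{barrier} at $b-\ell e$ and using \eqref{gap}, we obtain
\[
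n_A\le p_*+n_A|e\cdot\nu(b)|.
\]
But $[a,b]$ is a chord of the smooth graph $\Gamma$, so $e\cdot\nu(b)\to0$ as $b\to x_0$. This contradicts $p_*<n_A$. Claim (C) and Theorem \ref{main} are proved. \qed

\section{Proof of Lemma 2.3}

Take $x_0=0$ and write $\mathcal B_r=\{|x|<r\}$. For $\tau\ge1$ put
\[
v_j(x)=\int_0^\infty e^{-\tau(t-t_0)}u_j(x,t)\,dt,\qquad v=(v_j).
\]
Near $0$ we have $\dv\sigma(v_j)=\tau^2\rho v_j$. We fix $\eps\in\,]0,1[$, and let it tend to zero only at the end.

\subsection{A weighted estimate}

On the side $\pm$ of $\mathcal B_r$ define
\[
\psi=\mathbf p\cdot x-(k^\pm+3\eps)d-\Lambda|x|^2+J\Lambda d^2,\qquad\Lambda=3\delta/r.
\]
The constant $J=J(\eps)$ is chosen below. Given $J$, we choose $\delta>0$ with $6\delta(J+1)\le\eps/2$. We then take $r$ so small that $\Lambda\ge1$ and that, in $\mathcal B_r$, we have $|\mathbf p\cdot\nabla d|\le\eps/2$ and the error in \eqref{hyp} is at most $\delta|x|$. In case (b) we also require that $\psi\le\eps_0/2$ in $\mathcal B_r$, and that $Lu=0$ there for $t<t_0+\eps_0$.

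For $r/2\le|x|\le r$, \eqref{hyp} gives $\theta_{u_j}-t_0-\psi\ge\Lambda|x|^2-\delta|x|\ge\delta r/4$. Hence, for some $c>0$,
\begin{equation}\label{small}
\int_{\mathcal B_r\setminus\mathcal B_{r/2}}e^{2\tau\psi}|v|^2\,dx+\tau\int_{\mathcal B_r}e^{2\tau\psi}|Lv|^2\,dx\le Ce^{-c\tau}.
\end{equation}
Here $Lv$ is extended by zero to the other side, and $L=0$ if (b) is not used.

Put $s=\tau d$ and $\Phi=\tau\psi-\eps\log s$. Where $s\ge1$, differentiation gives
\begin{gather*}
|\nabla\Phi|\le C_1\tau,\qquad\nabla d\cdot\nabla\Phi\le-\eps\tau,\qquad|\Delta^2\Phi|\le C(\tau+d^{-4}),\\
\Phi''\ge(2J\Lambda\tau+\eps d^{-2})\,\nabla d\otimes\nabla d-C_2\Lambda\tau I.
\end{gather*}
The constants $C_1$ and $C_2$ depend only on the materials and on the curvature of $\Gamma$. In this subsection and the next, $C$ may depend on anything except $\tau$.

We now make the usual commutator computation for a Carleman estimate. Let $n$ be any one of the P or S slownesses. Let $q\in C_0^\infty(\mathcal B_r)$ be real and supported in $\{s\ge s_0\}$, where $s_0\ge2$, and put $h=e^\Phi q$. The conjugated operator $e^\Phi(\Delta-\tau^2n^2)e^{-\Phi}$ has symmetric part $\mathcal A=\Delta+|\nabla\Phi|^2-\tau^2n^2$ and antisymmetric part $-2\nabla\Phi\cdot\nabla-\Delta\Phi$. Therefore
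\begin{align*}
\|e^\Phi(\Delta-\tau^2n^2)q\|^2
&\ge\|\mathcal Ah\|^2+\int\Big(4\Phi''(\nabla h,\nabla h)+\big(4\Phi''(\nabla\Phi,\nabla\Phi)-\Delta^2\Phi\big)h^2\Big)\\
&\ge\|\mathcal Ah\|^2+4\eps^2\tau^2\int(2J\Lambda\tau+\eps d^{-2})h^2\\
&\qquad-4C_2\Lambda\tau\big(\|\nabla h\|^2+C_1^2\tau^2\|h\|^2\big)-C\int(\tau+d^{-4})h^2.
\end{align*}
We also have $\|\nabla h\|^2\le\|\mathcal Ah\|\|h\|+C_1^2\tau^2\|h\|^2$. Choose $J$ with $8J\eps^2\ge8C_1^2C_2+1$. Once $r$ is fixed, choose $s_0$ with $Cs_0^{-2}\le\eps^3$. For large $\tau$ the right-hand side is then at least $\eps^3\tau^2\int d^{-2}h^2$. It follows that
\begin{equation}\label{carleman}
\eps^3\tau^4\int s^{-4}e^{2\tau\psi}q^2\,dx\le\int e^{2\tau\psi}|(\Delta-\tau^2n^2)q|^2\,dx.
\end{equation}

Define the boundary layer and its weighted mass by
\[
Y_\tau=\mathcal B_{r/2}\cap\{s<s_0+2\},\qquad I(\tau)=\int_{Y_\tau}e^{2\tau\psi}|v|^2\,dx.
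\]
Apply \eqref{carleman} to $\tau^{-1}\dv v_j$ and to the components of $\tau^{-1}\curl v_j$, each multiplied by $\chi_0(x)\chi_1(s)$. Here $\chi_0\in C_0^\infty(\mathcal B_{3r/4})$ equals $1$ on $\mathcal B_{2r/3}$, while $\chi_1=0$ for $s\le s_0$ and $\chi_1=1$ for $s\ge s_0+1$. Only commutators with the cutoffs remain on the right-hand side.

On a ball of radius $1/\tau$ the weights vary by a bounded factor. Interior elliptic estimates on such balls and \eqref{small} thus bound the right-hand side by $C\tau^4(I(\tau)+e^{-c\tau})$. In $\mathcal B_{r/2}\setminus Y_\tau$ we recover $v_j$ from
\[
\tau^2v_j=n^{-2}\nabla\dv v_j-\tn^{-2}\curl\curl v_j,
\]
using interior estimates for $\dv v_j$ and $\curl v_j$. We conclude that
\begin{equation}\label{mass}
\int_{\mathcal B_r}\mathcal F\,dx\le C\big(I(\tau)+e^{-c\tau}\big),\qquad
\mathcal F=e^{2\tau\psi}\big((1+s)^{-4}|v|^2+\tau|Lv|^2\big).
\end{equation}

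Given $c'>0$, take a ball around $0$ on which $\psi\ge-c'$. Since $(0,t_0)\in\supp u_1$, (PW) shows that the $L^2$ norm of $v_1$ on this ball exceeds $e^{-c'\tau}$ for arbitrarily large $\tau$. Taking $4c'<c$, we find a sequence $\tau\to\infty$ along which the last term in \eqref{mass} can be absorbed:
\begin{equation}\label{mass2}
0<\int_{\mathcal B_r}\mathcal F\,dx\le CI(\tau).
\end{equation}

\subsection{Passage to a flat interface}

For each $\tau$ in this sequence there is a point $z$ such that
\begin{equation}\label{point}
0<\int_{\mathcal B_r}\frac{\mathcal F(x)\,dx}{(1+\tau|x-z|)^4}\le C\int_{Y_\tau\cap\{|x-z|<1/\tau\}}e^{2\tau\psi}|v|^2\,dx.
\end{equation}
Indeed, by \eqref{mass2}, this inequality holds after integration over $z\in\R^3$. Let $z_\tau$ be the point of $\Gamma$ nearest to $z$, so that $|z-z_\tau|\le(s_0+3)/\tau$. Let $W_\tau(y)$ be the multiple of $v(z_\tau+y/\tau)$ which has norm $1$ in $L^2(\mathcal B_{s_0+4})$. By \eqref{point},
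\[
\int_{|y|<\tau r/4}(1+|y|)^{-8}e^{2\tau(\psi(z_\tau+y/\tau)-\psi(z_\tau))}\big(|W_\tau|^2+\tau|LW_\tau|^2\big)\,dy\le C.
\]

Pass to a subsequence such that $z_\tau\to z_\infty$. The rescaled surfaces converge to the tangent plane at $z_\infty$. The exponents $\tau(\psi(z_\tau+y/\tau)-\psi(z_\tau))$ converge locally uniformly to
\[
(\mathbf p-2\Lambda z_\infty)\cdot y-(k^\pm+3\eps)|y\cdot\nu(z_\infty)|.
\]
In suitable orthonormal coordinates the sides are $\pm y_3>0$, and this function is $p_\eps y_1-k_\eps^\pm|y_3|$, where
\[
|p_\eps-p|\le\eps,\qquad k^\pm+2\eps\le k_\eps^\pm\le k^\pm+4\eps.
\]

By the Caccioppoli and Korn inequalities, $W_\tau$ is bounded in $H^1_{\rm loc}$. A subsequence therefore converges in $L^2_{\rm loc}$ to some $W=(W_j)\ne0$. Each $W_j$ solves $\dv\sigma(W_j)=\rho W_j$ in the corresponding flat medium, and $LW=0$. Tangential difference quotients and the equation show that $W$ is smooth up to $y_3=0$ from each side, with
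\begin{equation}\label{growth}
|\partial^\gamma W(y)|\le C_\gamma(1+|y|)^4e^{-p_\eps y_1+k_\eps^\pm|y_3|}
\end{equation}
for every multi-index $\gamma$.

\subsection{Extraction of a plane wave}

Take the Fourier transform of $e^{p_\eps y_1}W$ in $y'=(y_1,y_2)$. It is a tempered distribution in $\xi$. In $y_3$ it solves the system of ordinary differential equations obtained by replacing $\nabla_{y'}$ with $\zeta=i\xi-(p_\eps,0)$. Let $\mathbf c(\xi)$ be the vector of its Cauchy data. Since $W\ne0$, we can choose $\xi_\eps\in\supp\mathbf c$.

Let $q$ be $\dv W_j$ or a component of $\curl W_j$ on the side $\pm$, and let $n_q$ be its slowness. Its transform satisfies $\partial_3^2\hat q=\kappa_q^2\hat q$, where $\kappa_q(\xi)=(n_q^2-\zeta\cdot\zeta)^{1/2}$ and $\operatorname{Re}\kappa_q\ge0$. On the open set where $\operatorname{Re}\kappa_q>k_\eps^\pm$, the function $\kappa_q$ is smooth. There $e^{-\kappa_q|y_3|}(\partial_3\pm\kappa_q)\hat q$ is independent of $y_3$, and by \eqref{growth} it tends to zero as a distribution when $|y_3|\to\infty$. Hence
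\begin{equation}\label{out}
(\partial_3\pm\kappa_q)\hat q\,\big|_{y_3=\pm0}=0\quad\text{where }\operatorname{Re}\kappa_q>k_\eps^\pm.
\end{equation}

Collect the relations \eqref{out} for which $\operatorname{Re}\kappa_q(\xi_\eps)>k_\eps^\pm$, and add the vanishing of the traces of $LW$ and $\partial_3LW$. By the equation, all these traces are linear in the Cauchy data, with coefficients polynomial in $\zeta$. So the relations take the form $\mathcal M(\xi)\mathbf c=0$ near $\xi_\eps$, with a smooth matrix $\mathcal M$. If $\mathcal M(\xi_\eps)$ were injective, then $\mathbf c$ would vanish near $\xi_\eps$.

Thus the kernel of $\mathcal M(\xi_\eps)$ contains a unit vector $\mathbf c_\eps$. It is the vector of Cauchy data of solutions $e^{\zeta\cdot y'}V_j(y_3)$, with $\xi=\xi_\eps$, which satisfy all the collected relations.

We claim that $|\xi_\eps|^2\le C_3\eps$, where $C_3$ depends only on the materials. We have $(\operatorname{Re}\kappa_q)^2\ge n_q^2-p_\eps^2+|\xi|^2$ and $(k^\pm)^2\le n_q^2-p^2$. So, if $|\xi_\eps|^2$ exceeds a large multiple of $\eps$, all the relations \eqref{out} hold at $\xi_\eps$. Then each $V_j$ decays exponentially as $|y_3|\to\infty$.

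In that case take a nonzero $V=V_j$ and put $\tilde V=e^{i\xi_\eps\cdot y'}V$. Multiply the equation by $e^{p_\eps y_1}\overline{\tilde V}$, integrate in $y_3$ and take the real part. By Korn's inequality and \eqref{rank},
\begin{align*}
0&=\int_\R\big(Q(\nabla\tilde V)-p_\eps^2Q(V\otimes e_1)+\rho|V|^2\big)\,dy_3\\
&\ge\int_\R\big(|\xi_\eps|^2\min\mu+\rho-(\lambda+2\mu)p_\eps^2\big)|V|^2\,dy_3.
\end{align*}
Since $p\le n_j^\pm$ and $|p_\eps-p|\le\eps$, the claim follows.

Now let $\eps\to0$ along a sequence for which $\mathbf c_\eps$ converges. Then $\zeta\to(-p,0)$. The limit of $\mathbf c_\eps$ is the vector of Cauchy data of two-sided plane waves $U_j$ with parameter $p$, not all zero.

If $(n_q^2-p^2)^{1/2}>k^\pm$, then the relation \eqref{out} is among those collected for all small $\eps$, and it passes to the limit. For the curl this always applies, because $\eta_j^\pm>\kappa_j^\pm\ge k^\pm$. This proves (a). Finally, $LU$ solves a second order system of ordinary differential equations in $y_3$ with zero initial data. This proves (b). \qed

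\section{Some additional remarks}

(1) Condition (A.II) fails only on a null set of pairs of materials. To see this, use $(\rho_A,\rho_B,n_A,n_B,m,\mu_B)$ as coordinates. Fix the first five so that (A.I) holds, $n_A<n_B$ and $m\ne0$. Then $H$ does not depend on $\mu_B$. It has finitely many zeros, because $\kappa_A^2R_B^2-\kappa_B^2R_A^2$ is a polynomial in $p$ which does not vanish at $0$. At each of these zeros, both factors of $E$ are strictly monotone functions of $\mu_B$. So only finitely many values of $\mu_B$ are excluded, and Fubini's theorem applies.

(2) The receivers may be placed on the free surface. Let $\omega$ be a nonempty open subset of $\partial\Omega$ which has a one-sided neighborhood in $\Omega_0$. If $u_1=u_2$ on $\omega\times\,]0,\tob[$, then $u_1-u_2$ has zero displacement and zero traction there. Its extension by zero solves the equation across $\omega$ for $t<\tob$. So \eqref{uc} holds, and with it Theorem \ref{main}.

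(3) Some knowledge of the material at the source is necessary. For $F=0$ and $M=I$ in a homogeneous whole space, $u$ depends only on $\rho$ and $\lambda+2\mu$. We do not know whether (A.II) and (A.III) are necessary. By \eqref{concl}, (A.III) can be dropped if distinct materials of the two media have distinct impedances. The proof does not cover interfaces which meet each other within one medium, and it gives no stability estimate.

\end{document}
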